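# The Finkelberg–Mirković convolution theorem without the decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkelberg and Mirković showed that convolution from the affine Grassmannian to semi-infinite flags decomposes a spherical perverse sheaf according to the weight spaces of the dual group. We give a proof that uses no decomposition theorem, no parity vanishing and no computation of stalks. It works over every coefficient field. The new ingredient is a five-line lemma, proved by translating the defect of a quasimap along $\mathbb P^1$.

## 1. Known results and what is new

The main theorem of [FM], Theorem 13.2, is the sheaf-theoretic Satake isomorphism
$$\mathbf c_{Z}\,\mathrm{IC}(\overline{\mathrm{Gr}}_\eta)\;\cong\;\bigoplus_\chi W_\eta(\chi)\otimes\mathcal L(w_0,\chi).\tag{1}$$
Here $W_\eta(\chi)$ is the $\chi$-weight space of the irreducible representation of the dual group with highest weight $\eta$. The remaining notation is recalled below. I know the following proofs.

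* The proof in [FM] uses semismallness, the decomposition theorem, and a parity conjecture on intersection cohomology stalks. Parity follows from the later computation of these stalks [FFKM, BFGM].
* Braverman and Gaitsgory [BG, Theorem 3.1.4] treat any curve and avoid parity. They combine a dimension count with the decomposition theorem. This is the simplest earlier proof I know.
* Zabeth [Z] treats coefficients of positive characteristic, in a framework which assumes that the dimensions of the stalks are independent of the characteristic. Achar, Dhillon and Riche [ADR] prove that assumption in good characteristic, using the Mirković–Vilonen conjecture.

Each of these obtains the direct sum from a deep theorem. **Here the direct sum is obtained by an elementary argument.** A defect at $0$ can be moved to any other point, so the IC sheaf satisfies its support condition at $0$ with one degree to spare (Lemma 3). The spare degree forces each summand to split off.

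The only other ingredient is the usual dimension count (Lemma 4). Its idea comes from [FM, 12.9], [BG, §3] and [ABBGM, §5.2], and we prove it in full. The resulting isomorphism is functorial, and it holds for all spherical perverse sheaves, semisimple or not, over every field. I know of no earlier proof that covers bad characteristic.

The proof occupies §§3–4. Section 5 translates the result into the language of (1). Section 6, which is not needed for (1), completes the proof of the exactness theorem of [FM].

## 2. Notation and statements

### Sheaves

Spaces are over $\mathbb C$, and constructible sheaves have coefficients in an arbitrary field $k$. We write $D^{\le m}$ for the perverse t-structure. Thus $A\in D^{\le m}$ means that $\dim\{\mathcal H^iA\ne0\}\le m-i$ for all $i$. This condition is preserved by restriction to locally closed subsets. We use two standard facts from [BBD].

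* If the fibres of $f$ have dimension at most $e$, then $f_!D^{\le m}\subset D^{\le m+e}$.
* A perverse sheaf $P$ is the intermediate extension from an open set if and only if $P$ and its Verdier dual $\mathbb DP$ lie in $D^{\le-1}$ on the complement.

### Quasimaps

Let $G$ be simply connected and almost simple, with opposite Borel subgroups $B$ and $B_-$. Let $N$ be the unipotent radical of $B$. For a coweight $\alpha$, put $|\alpha|=\langle\alpha,\rho\rangle$ and $d_\alpha=2|\alpha|+\dim G/B$. Write $\alpha\ge0$ if $\alpha$ is a sum of simple coroots.

Drinfeld's stack $\mathcal B^\alpha$ [BG, §1.2] classifies pairs $(E,L)$ of *degree* $\alpha$. Here $E$ is a $G$-bundle on $\mathbb P^1$. The datum $L$ is a system of invertible subsheaves $L_\lambda\subset V_\lambda^E$ of degrees $-\langle\alpha,\lambda\rangle$, indexed by dominant weights and satisfying the Plücker relations.

One can write uniquely $L=\tilde L(-D)$, where $\tilde L$ is a $B$-reduction of $E$ and $D$ is a divisor with coweight coefficients $\ge0$. We call $\tilde L$ the *saturation* and $D$ the *defect*. The locus $D=0$ is open, dense, smooth and irreducible, of dimension $d_\alpha-\dim G$. Let $\mathrm{IC}^\alpha$ be the IC sheaf of $\mathcal B^\alpha$.

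For $\beta\ge0$, the variety of quasimaps $Q^\beta$ is the fibre of $\mathcal B^\beta$ over the trivial bundle. Trivial bundles form an open substack $\mathrm{pt}/G$ of $\mathrm{Bun}_G$, so $Q^\beta\to\mathcal B^\beta$ is smooth. Let
$$\mathring Q^\beta\subset\dot Q^\beta\subset Q^\beta$$
be the open loci with no defect and with no defect at $0$, respectively. Adding defect at $0$ embeds $Q^\beta$ in $Q^{\gamma}$ for $\beta\le\gamma$, and $Q^\gamma=\bigsqcup_{0\le\beta\le\gamma}\dot Q^\beta$.

The zastava space $Z^\beta\subset Q^\beta$ consists of the quasimaps with no defect at $\infty$ and with value $B_-$ there. The action map
$$N\times Z^\beta\longrightarrow Q^\beta\quad\text{is an open embedding.}\tag{2}$$

### The affine Grassmannian

Put $\mathcal O=\mathbb C[[z]]$, $\mathcal K=\mathbb C((z))$ and $\mathrm{Gr}=G(\mathcal K)/G(\mathcal O)$. The point $gG(\mathcal O)$ is the modification at $0$ of the trivial bundle given by the lattices $gV_\lambda[[z]]$. For $\mu$ dominant and $\chi$ arbitrary, set
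$$\mathrm{Gr}_\mu=G(\mathcal O)z^{-\mu},\qquad T_\chi=N(\mathcal K)z^{-\chi},\qquad \mu^*=-w_0\mu .$$
The signs match the lattice conventions of [FM, 10.2, 11.2]. A Chevalley involution carries these orbits to the orbits $\mathrm{Gr}^\mu$ and $T_\chi$ of [MV].

Like the earlier proofs, we use the basic estimate [MV, Theorem 3.2]. The intersection $\mathrm{Gr}_\mu\cap T_\chi$ is empty unless $\chi\le\mu$, and
$$\dim \mathrm{Gr}_\mu=2|\mu|,\qquad \dim(\mathrm{Gr}_\mu\cap T_\chi)\le|\mu|-|\chi|.\tag{3}$$

For a spherical (that is, $G(\mathcal O)$-equivariant) perverse sheaf $F$, put
$$W_\chi(F)=H_c^{-2|\chi|}(T_\chi,F).$$
By geometric Satake [MV], this is naturally the $\chi$-weight space of the representation attached to $F$, once lifts of $w_0$ are fixed. We use this fact only to name the multiplicity spaces.

If $h\in N(\mathcal K)z^{-\chi}$ and $v_\lambda$ is a highest weight vector, then $\mathcal Kv_\lambda\cap hV_\lambda[[z]]=z^{-\langle\chi,\lambda\rangle}\mathcal Ov_\lambda$. This gives the following description of the orbits $T_\chi$.

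> $(*)$ Take a bundle with a $B$-reduction and trivialize the bundle on the formal disc at $0$. Write the reduction there as $gB$, with $g\in G(\mathcal O)$. Modifications of the bundle at $0$ are then points of $\mathrm{Gr}$. The reduction extends uniquely to each of them, and its degree drops by $\chi$ exactly on $gT_\chi$.

### Convolution

Fix a dominant $\eta$ and a coweight $\alpha$ with $\alpha+\eta\ge0$. Let
$$\mathcal C=\overline{\mathrm{Gr}}_\eta\times_{\mathrm{Bun}_G}\mathcal B^\alpha,$$
with projections $p$ and $r$ to the two factors. Let $q:\mathcal C\to Q^{\alpha+\eta}$ be the proper map $(E,L)\mapsto L(-\eta\cdot0)$. For complexes $F$ on $\overline{\mathrm{Gr}}_\eta$ and $A$ on $\mathcal B^\alpha$, put
$$F*A=q_*(p^*F\otimes r^*A)[\dim G],$$
$$\mathbf c_Q^\alpha F=F*\mathrm{IC}^\alpha,\qquad \mathbf c_Z^\alpha F=(\mathbf c^\alpha_QF)|_{Z^{\alpha+\eta}}[-\dim N].$$
These are the functors of [FM, 12.12, 12.14]. Indeed, the schemes $\mathfrak Q^\alpha$ and $\mathfrak Z^\alpha$ used there are obtained from $\mathcal B^\alpha$ by adding level structure at $\infty$. Their IC sheaves are therefore shifted pullbacks of $\mathrm{IC}^\alpha$.

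**Theorem 1.** *Let $k$ be any field and let $F$ be a spherical perverse sheaf on $\overline{\mathrm{Gr}}_\eta$. There are isomorphisms, functorial in $F$,*

1. $\mathbf c_Q^\alpha F\cong\bigoplus_{0\le\beta\le\alpha+\eta}W_{\beta-\alpha}(F)\otimes \mathrm{IC}(Q^\beta)$, *for every $\alpha\ge-\eta$;*
2. $\mathbf c_ZF\cong\bigoplus_\chi W_\chi(F)\otimes\mathcal L(w_0,\chi)$, *as snops (defined in §5).*

Taking $k=\mathbb C$ and $F=\mathrm{IC}(\overline{\mathrm{Gr}}_\eta)$ gives (1).

A *fine Schubert stratum* of $Q^\beta$ or $Z^\beta$ is obtained by fixing the defect at $0$, the multiset of nonzero defects at other points, and the Schubert cell containing the value of the saturation at $0$.

**Theorem 2.** *Let $F$ be a perverse sheaf on $\overline{\mathrm{Gr}}_\eta$ that is constant along Iwahori orbits. For every $\alpha\ge-\eta$, the complexes $\mathbf c_Q^\alpha F$ and $\mathbf c_Z^\alpha F$ are perverse, and their cohomology sheaves are locally constant on fine Schubert strata.*

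This is [FM, 12.12, 12.14], in the generality conjectured in [FM, 12.13, 12.15].

## 3. Two lemmas

Let $\partial\subset\mathcal B^\alpha$ be the closed locus where the defect is nonzero. Let $\Delta\subset\partial$ be the closed locus where it is nonzero at $0$. By the definition of IC sheaves, $\mathrm{IC}^\alpha|_\partial\in D^{\le-1}$.

**Lemma 3 (the spare degree).** $\mathrm{IC}^\alpha|_\Delta\in D^{\le-2}$.

*Proof.* Let $S\subset\partial$ be the set where $\mathcal H^i\mathrm{IC}^\alpha\neq0$, so that $\dim S\le-i-1$. The translations of $\mathbb P^1$ act on $\mathcal B^\alpha$ and preserve $S$. The representable map
$$\mathbb A^1\times(S\cap\Delta)\to S,\qquad (t,y)\mapsto t\cdot y,$$
has finite fibres, because $t\cdot y$ has a defect at $t$ and a defect has finite support. Hence $\dim(S\cap\Delta)\le-i-2$. ∎

Let $\iota$ be the inclusion of $Q^\beta\setminus\dot Q^\beta$ in $Q^\beta$. Smooth pullback and self-duality give
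$$\iota^*\mathrm{IC}(Q^\beta)\in D^{\le-2},\qquad \iota^!\,\mathrm{IC}(Q^\beta)\in D^{\ge2}.\tag{4}$$

Let $G_1$ be the kernel of $G(\mathcal O)\to G$.

**Lemma 4 (the dimension count).** *Let $F$ be a $G_1$-equivariant perverse sheaf on $\overline{\mathrm{Gr}}_\eta$. Then*
$$F*D^{\le m}\subset D^{\le m}\qquad\text{and}\qquad \mathbb D(F*\mathrm{IC}^\alpha)\cong(\mathbb DF)*\mathrm{IC}^\alpha .$$
*In particular, $F*\mathrm{IC}^\alpha$ is perverse.*

*Proof.* Let $\mathcal M$ classify a point $(E,L)\in\mathcal B^\alpha$, a modification $E'$ of $E$ at $0$ of type $\le\eta^*$, and a trivialization of the fibre $E'_0$. If $E'$ is trivial, this trivialization extends uniquely to $\mathbb P^1$. So $\mathcal C$ is the open part of $\mathcal M$ where $E'$ is trivial.

The map $\mathcal M\to\mathcal B^\alpha$ is a fibre bundle whose structure group is a finite-dimensional quotient of $G(\mathcal O)$. Its fibre $\Phi$ is the preimage of $\overline{\mathrm{Gr}}_{\eta^*}$ in $G(\mathcal K)/G_1$, a variety of dimension $2|\eta|+\dim G$. Inversion in $G(\mathcal K)$ turns $F[\dim G]$ into a $G(\mathcal O)$-equivariant perverse sheaf $F'$ on $\Phi$, and $F\mapsto F'$ commutes with duality. By construction,
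$$p^*F\otimes r^*A\,[\dim G]=(F'\,\tilde\boxtimes\,A)|_{\mathcal C},$$
where $\tilde\boxtimes$ is the twisted external product. External products, open restriction and proper pushforward all commute with duality. This proves the second assertion.

For the first assertion, let $A\in D^{\le0}$. Cut $\mathcal C$ into finitely many locally closed pieces $R$ by fixing

* the orbit $\mathrm{Gr}_\mu$ containing $E$;
* the piece $\dot Q^\beta$ containing $q(E,L)$;
* the defect $\delta$ of $(E,L)$ at $0$.

Put $\chi=\beta-\alpha+\delta$ and $e=|\mu|-|\chi|$. On $R$, the degree of the saturation drops by $\chi$ when we pass from the trivial bundle to $E$. Apply $(*)$ and (3) from both ends.

* A fibre of $q|_R$ is a translate $\mathrm{Gr}_\mu\cap gT_\chi$, so it has dimension at most $e$.
* A fibre of $r|_R$ lies in the part of $\Phi$ over a translate $\mathrm{Gr}_{\mu^*}\cap gT_{-\chi}$, which has codimension at least $e$ in $\mathrm{Gr}_{\mu^*}$.

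The set $\{\mathcal H^iF'\ne0\}$ is $G(\mathcal O)$-stable and has dimension at most $-i$. Its fibres over the orbit $\mathrm{Gr}_{\mu^*}$ are all isomorphic. It therefore meets each fibre of $r|_R$ in dimension at most $-i-e$.

Hence $\mathcal H^iF'\,\tilde\boxtimes\,\mathcal H^jA$ is nonzero on a subset of $R$ of dimension at most $-i-j-e$. That is, $(F'\tilde\boxtimes A)|_R\in D^{\le-e}$. Its image under $(q|_R)_!$ lies in $D^{\le0}$, and $F*A$ is an iterated extension of these images. ∎

## 4. Proof of Theorem 1(1)

Put $K=F*\mathrm{IC}^\alpha$, which is perverse by Lemma 4. For $0\le\beta\le\alpha+\eta$, put $P_\beta=W_{\beta-\alpha}(F)\otimes\mathrm{IC}(Q^\beta)$.

**Step 1.** *On $\dot Q^\beta\setminus\mathring Q^\beta$, both $K$ and $\mathbb DK$ lie in $D^{\le-1}$.*

A point of $\mathcal C$ over this set has a defect away from $0$. So on this set $K$ agrees with $F*(\mathrm{IC}^\alpha|_\partial)$, which lies in $D^{\le-1}$ by Lemma 4. For $\mathbb DK$, replace $F$ by $\mathbb DF$.

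**Step 2.** *There is a canonical isomorphism ${}^pH^0(K|_{\mathring Q^\beta})\cong P_\beta|_{\mathring Q^\beta}$.*

By Lemmas 3 and 4, $F*(\mathrm{IC}^\alpha|_\Delta)\in D^{\le-2}$. So deleting $r^{-1}\Delta$ from $\mathcal C$ does not change the left side. Let $R$ be what remains over $\mathring Q^\beta$. Points of $R$ have no defect at all, so $r^*\mathrm{IC}^\alpha[\dim G]=k[d_\alpha]$ on $R$. We must therefore compute
$${}^pH^0\big((q|_R)_!\,p^*F[d_\alpha]\big).$$

Put $\chi=\beta-\alpha$. Choose $n$ so that $G(\mathcal O)$ acts on $\overline{\mathrm{Gr}}_\eta$ through $J=G(\mathcal O/z^n)$, and put $J_B=B(\mathcal O/z^n)$. By $(*)$, the map $R\to\mathring Q^\beta$ is the pullback, under Taylor expansion at $0$, of the homogeneous bundle
$$J\times^{J_B}(\overline{\mathrm{Gr}}_\eta\cap T_\chi)\longrightarrow J/J_B .$$
Since $F$ is equivariant and $J_B$ is connected, the $m$-th cohomology sheaf of $(q|_R)_!\,p^*F$ is canonically constant, with fibre $H^m_c(T_\chi,F)$. The base $\mathring Q^\beta$ is smooth of dimension $d_\beta$. Hence ${}^pH^0$ selects $m=d_\alpha-d_\beta=-2|\chi|$, as required.

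**Step 3.** *Splitting.*

List the $\beta$ in order of non-increasing $|\beta|$. Suppose that we have a functorial decomposition
$$K=K'\oplus\bigoplus_{\gamma\text{ before }\beta}P_\gamma,$$
where $K'$ vanishes on $\dot Q^\gamma$ for each $\gamma$ before $\beta$. Then $K'$ is a perverse sheaf on the closed union $X$ of the remaining pieces. Let $j:\dot Q^\beta\to X$ be the open inclusion and $i$ the inclusion of its complement.

By Step 1, $j^*K'$ is the intermediate extension of its restriction to $\mathring Q^\beta$. The earlier $P_\gamma$ lie in $D^{\le-1}$ on $\mathring Q^\beta$, so they contribute nothing in Step 2. We obtain a canonical isomorphism $j^*K'\cong j^*P_\beta$.

For any $A$ and $A'$ on $X$ there is an exact sequence
$$\mathrm{Hom}(i^*A,i^!A')\to \mathrm{Hom}(A,A')\to \mathrm{Hom}(j^*A,j^*A')\to \mathrm{Hom}(i^*A,i^!A'[1]).$$
By (4) and the perversity of $K'$, both outer terms vanish for $(A,A')=(P_\beta,K')$ and for $(A,A')=(K',P_\beta)$. So our isomorphism and its inverse extend uniquely to maps
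$$P_\beta\to K'\to P_\beta .$$
The composite is the identity on $\dot Q^\beta$, and hence is the identity of $P_\beta$.

Thus $K'=P_\beta\oplus K''$, where $K''$ vanishes on $\dot Q^\beta$. The splitting is functorial because the extensions are unique. Induction finishes the proof. ∎

## 5. Snops: proof of Theorem 1(2)

The fine Schubert strata of $Q^\beta$ are smooth, because evaluation at $0$ is a $G$-equivariant map $\mathring Q^\gamma\to G/B$ from a smooth variety. They are also $N$-stable, so by (2) the strata of $Z^\beta$ are smooth too. This is Conjecture 8.5 of [FM]. The definition [FM, 9.2] therefore applies unconditionally, and we recall it.

A point $f\in Z^a$ determines a coloured divisor $\pi(f)$ of degree $a$ on $\mathbb A^1$. It is the defect of $f$ plus the pullback of the Schubert divisors under the saturation of $f$. Over divisors supported in disjoint open sets, zastava spaces factor as products, compatibly with defects [FM, 6.3; BFGM, §2]. In particular $Z^b_{<\varepsilon}\times Z^c_{>\varepsilon}$ is open in $Z^{b+c}$, where the subscripts bound $|z|$ on the divisor.

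A *snop* with support estimate $\eta$ is a family of perverse sheaves $K^a$ on $Z^a$, for $a\ge0$, smooth along the fine Schubert strata, together with associative isomorphisms
$$\phi_\varepsilon^{b,c}:K^{b+c}\xrightarrow{\ \sim\ }K^b\boxtimes \mathrm{IC}(Z^c)\quad\text{on }Z^b_{<\varepsilon}\times Z^c_{>\varepsilon}.$$
The snop $\mathbf c_ZF$ has components $\mathbf c_Z^{a-\eta}F$. For $\delta\ge0$, the snop $\mathcal L(w_0,\eta-\delta)$ has components $\mathrm{IC}(Z^{a-\delta})$, taken to be zero unless $a\ge\delta$, with the tautological $\phi$.

Restricting Theorem 1(1) by means of (2) gives
$$\mathbf c_Z^{a-\eta}F\cong\bigoplus_{0\le\delta\le a}W_{\eta-\delta}(F)\otimes \mathrm{IC}(Z^{a-\delta}).\tag{5}$$
It remains to match the factorization isomorphisms. We show that *every* associative $\phi$ on the right side of (5) is isomorphic to the tautological one. This applies in particular to the $\phi$ that is part of the definition of $\mathbf c_ZF$.

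The defect-free part of $Z^b$ is smooth and irreducible, by (2). So it is connected, and so is its Zariski open subset where $\pi(f)$ avoids $0$. Rescaling $z$ moves any path in the former into $Z^b_{<\varepsilon}$, and any path in the latter into $Z^b_{>\varepsilon}$. These two sets are stable under shrinking and expanding, respectively. Hence their defect-free parts are connected.

It follows that on $Z^b_{<\varepsilon}\times Z^c_{>\varepsilon}$ the sheaves $\mathrm{IC}(Z^{b-\delta})\boxtimes\mathrm{IC}(Z^c)$, for $\delta\le b$, have only scalar endomorphisms. There are no nonzero maps between them for different $\delta$, since their supports differ. So on the $\delta$-summand, $\phi^{b,c}_\varepsilon$ is the tautological map times an element $m_\varepsilon(b,c)\in GL(W_{\eta-\delta}(F))$.

Associativity says that
$$m_{\varepsilon'}(b,c)\,m_\varepsilon(b+c,c')=m_{\varepsilon'}(b,c+c')\qquad(\varepsilon'<\varepsilon).$$
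Setting $c'=0$ gives $m_\varepsilon(b,0)=1$. Setting $c=0$ then shows that $m$ is independent of $\varepsilon$.

Put $u(a)=m(\delta,a-\delta)$. Then $u(b)\,m(b,c)=u(b+c)$. This says precisely that composing (5) with the automorphisms $u(a)$ carries $\phi$ to the tautological factorization. The $u(a)$ are built from $\phi$, so they commute with morphisms of snops. The resulting isomorphism is therefore functorial in $F$. ∎

## 6. Proof of Theorem 2

A perverse sheaf that is constant along Iwahori orbits is equivariant for the pro-unipotent radical $I_u\supset G_1$ of the Iwahori subgroup. So $\mathbf c_Q^\alpha F$ is perverse by Lemma 4. It is $N$-equivariant, so by (2) both assertions for $Z$ follow from those for $Q$. Only local constancy on $Q^{\alpha+\eta}$ remains.

**Lemma 5.** *The cohomology sheaves of $\mathrm{IC}^\alpha$ are locally constant on each locus where the multiset of nonzero defects is fixed.*

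This is known [FM, BFGM, ADR]. We include a proof along the lines of [FM, 10.7, 12.7].

*Proof.* We first prove the same statement for $\mathrm{IC}(Q^\beta)$, near a point $f$ with defect $\sum_s\gamma_sx_s$. Acting by $PGL_2\times G$, we may assume that $f\in Z^\beta$ and that its saturation sends every $x_s$ into the open Schubert cell.

By (2) and factorization, a neighbourhood of $f$ is open in $M\times\prod_s Z^{\gamma_s}$, where $M$ is smooth and contributes no defect. The locus in question becomes $M\times\prod_s\ell_s$. Here $\ell_s\subset Z^{\gamma_s}$ consists of the constant map with defect $\gamma_sx$, for $x\in\mathbb A^1$. Each $\ell_s$ is an orbit of translations, so the statement for $Q^\beta$ follows.

Now let $(E,L)\in\mathcal B^\alpha$. After a translation, we may assume that it has no defect at $0$. The bundle $E$ is trivial off $0$, so it has a trivial modification, of type $\mu^*$ say. Form $\mathcal C$ with $\mu$ in place of $\eta$, and put $U=q^{-1}(\dot Q^{\alpha+\mu})$. Recall from [MV, §3] that $\mathrm{Gr}_\mu\cap T_\mu$ is a point and that $\mathrm{Gr}_{\mu^*}\cap T_{-\mu}$ is dense in $\mathrm{Gr}_{\mu^*}$.

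The trivial modifications of $E$ form a nonempty open subset of $\mathrm{Gr}_{\mu^*}$. So the density statement and $(*)$ give $(E,L)\in r(U)$. Again by $(*)$, the set $U$ lies over $\mathrm{Gr}_\mu$, its points have no defect at $0$, and $q:U\to\dot Q^{\alpha+\mu}$ is a proper bijection. The map $r|_U$ is smooth, because $\Phi$ is smooth over $\mathrm{Gr}_{\mu^*}$.

Both maps preserve defects, and both pull the IC sheaf back to a shift of $\mathrm{IC}(U)$. So the statement passes from $Q^{\alpha+\mu}$ to $\mathcal B^\alpha$. ∎

Let $\Sigma\subset\dot Q^\beta\subset Q^{\alpha+\eta}$ be a fine Schubert stratum, with Schubert cell $BwB/B$. Cut $q^{-1}\Sigma$ into pieces $R$ by fixing the defect $\delta$ of $(E,L)$ at $0$. By Lemma 5, the cohomology sheaves of $r^*\mathrm{IC}^\alpha$ are locally constant on $R$.

With $n$ as in §4, the expansions modulo $z^n$ of the points $f\in\Sigma$ lie in a single $I_u$-orbit. On a small ball $V\subset\Sigma$ we can write them as $h(f)wB$, where $h$ is a continuous map to the image of $I_u$ in $G(\mathcal O/z^n)$. By $(*)$, translation by $h(f)$ gives a homeomorphism over $V$,
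$$R|_V\cong V\times(\overline{\mathrm{Gr}}_\eta\cap wT_{\beta-\alpha+\delta}).$$

The cohomology sheaves of $p^*F$ are pulled back from the second factor, by equivariance. So are those of $r^*\mathrm{IC}^\alpha$, because they are locally constant and $V$ is contractible. Hence $(q|_R)_!(p^*F\otimes r^*\mathrm{IC}^\alpha)$ has locally constant cohomology. Up to shift, $(\mathbf c_Q^\alpha F)|_\Sigma$ is an iterated extension of these complexes. This proves Theorem 2. ∎

## References

**[ABBGM]** S. Arkhipov, R. Bezrukavnikov, A. Braverman, D. Gaitsgory, I. Mirković, *Modules over the small quantum group and semi-infinite flag manifold*, Transform. Groups 10 (2005), 279–362.

**[ADR]** P. Achar, G. Dhillon, S. Riche, *Modular intersection cohomology of Drinfeld's compactifications*, arXiv:2505.17953.

**[BBD]** A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

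**[BFGM]** A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirković, *Intersection cohomology of Drinfeld's compactifications*, Selecta Math. 8 (2002), 381–418.

**[BG]** A. Braverman, D. Gaitsgory, *Geometric Eisenstein series*, Invent. Math. 150 (2002), 287–384.

**[FFKM]** B. Feigin, M. Finkelberg, A. Kuznetsov, I. Mirković, *Semi-infinite flags. II. Local and global intersection cohomology of quasimaps' spaces*, Amer. Math. Soc. Transl. (2) 194 (1999), 113–148.

**[FM]** M. Finkelberg, I. Mirković, *Semi-infinite flags. I. Case of global curve $\mathbb P^1$*, Amer. Math. Soc. Transl. (2) 194 (1999), 81–112. Numbering follows the arXiv version.

**[MV]** I. Mirković, K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007), 95–143.

**[Z]** E. Zabeth, *Perverse sheaves on the semi-infinite flag variety and representations of the Frobenius kernel*, arXiv:2504.03341.
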